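\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,mathrsfs}

\newcommand{\BMP}{\mathscr B}
\newcommand{\F}{\mathscr F}
\newcommand{\PP}{\mathscr P}
\newcommand{\MG}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\SR}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}
\title{Canonical sheaves and right descents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lanini's theorem lifting the identity $P_{y,w}=P_{ys,w}$ to the canonical sheaf on a Bruhat graph. It works over a local ring, needs only part of the GKM-condition, and does not require $2$ to be invertible.
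\end{abstract}
\maketitle

\section{Introduction}

Let $(\W,\SR)$ be a Coxeter system. Among the first properties of the polynomials $P_{y,w}$ of Kazhdan and Lusztig (\cite{KL}) is the identity $P_{y,w}=P_{ys,w}$, valid when $s\in\SR$ and $ws<w$. For a Weyl group, Braden and MacPherson (\cite{BM}) realised $P_{y,w}$ as the graded rank of the stalk $\BMP_w^y$ of a \emph{canonical sheaf} on the Bruhat graph, with coefficients of characteristic zero. This sheaf can be built over a local ring $k$, where it is related to parity sheaves (cf.\ \cite{FW}) and its ranks may change. Lanini (\cite[Theorem 6.1]{La1}) showed that the identity survives as an isomorphism of stalks. Our aim is a simpler proof of her result.

\vspace{2mm}
\textbf{Theorem \ref{main}.} \emph{Let $y\leq w$ and $ws<w$. Under a GKM-hypothesis on $k$, there is an isomorphism $\BMP_w^y\cong\BMP_w^{ys}$ compatible with all restriction maps.}
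\vspace{2mm}

The proof in \cite{La1} constructs the isomorphisms one at a time. At each step those already found define an involution on a module of sections, and this module is decomposed as $\Gamma^s\oplus c_s\Gamma^s$ by dividing the anti-invariant sections by an element $c_s$. Three more lemmata describe the module covered by $\BMP_w^{ys}$, and an inequality of ranks concludes. Another way of relating $\W$ and $\W/\langle s\rangle$ is through Fiebig's translation functors (\cite{Fie1}, see also \cite{Sh}, \cite{Abe}). There one has to show that the functors preserve Braden-MacPherson sheaves, and then pass to direct summands.

We use none of these tools. We start from a sheaf on which the symmetry is the identity map, namely the pullback of the canonical sheaf of $\W/\langle s\rangle$, and we check that it satisfies the axioms of $\BMP_w$. The only point which is not formal is that local sections extend. This is Gaussian elimination: the last non-zero entry of a section can be removed by subtracting a pulled back section, multiplied if necessary by one explicit element of degree two (Lemma \ref{extend}).

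The same argument proves Lanini's parabolic theorem (\cite[Theorem 6.2]{La1}), which lifts an identity of Deodhar (\cite{Deo}). Here $\W_J=\langle J\rangle$ is finite, with longest element $w_J$.

\vspace{2mm}
\textbf{Theorem \ref{parab}.} \emph{If $y\leq w$ in $\W^J$ and $(\MG_{ww_J},k)$ is a GKM-pair, then $\BMP_{ww_J}^{yw_J}\cong(\BMP_w^J)^y$.}
\vspace{2mm}

The ingredients have earlier sources. Pullback sheaves were defined in \cite[\S3.1]{La1}. We claim no novelty for the description of $\BMP_w$ as a pullback: it underlies the proof of \cite[Theorem 6.2]{La1}, where it depends on the main theorem, and the comparison of parabolic and regular sheaves is pursued in \cite[\S7]{La2}. Our element of degree two is the one used in \cite[\S2.2]{Fie1}, and we cancel labels as in \cite[Lemma 2.7]{Fie2}. Working with products of classes from the base and from the fibre is the idea of the Leray-Hirsch theorem for graphs (\cite{GSZ}, \cite{DT}). What we add is that this idea verifies the axioms of the canonical sheaf directly.

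\subsection*{Structure of the paper} Sections 2 and 3 fix the notation for Bruhat graphs and canonical sheaves. The main theorem is stated and proved in \S\S\ref{ss_statement}--\ref{ss_proof}. The last two subsections are not needed for it: in \S\ref{ss_example} we show that a hypothesis on $k$ is necessary, and in \S\ref{ss_parab} we treat the parabolic case.

\section{Moment graphs}

Throughout, $k$ is a commutative local ring. A \emph{moment graph} on a lattice $Y$ consists of a poset $\V$ of vertices, a set of edges $E:x\to z$ with $x<z$, at most one for each pair, and a label $l(E)\in Y\setminus\{0\}$ for each edge. Together with $k$ it is a \emph{GKM-pair} if the labels of any two edges which meet are $k$-linearly independent in $Y_k:=Y\otimes_{\mathbb Z}k$. A set of vertices is \emph{open} if it is closed upwards.

Let $S_k$ be the symmetric algebra of $Y_k$, with $Y_k$ in degree $2$, and let $\m$ be its maximal graded ideal. The \emph{structure algebra} $\Z_k$ consists of the families $(\xi_x)_{x\in\V}$ in $S_k$ such that $\xi_x-\xi_z\in l(E)S_k$ for every edge $E:x\to z$.

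\subsection{Bruhat graphs} Let $\W$ be the Weyl group of a symmetrisable Kac-Moody algebra with Cartan subalgebra $\h$ (cf.\ \cite{Kac}), and let $Y=Q^\vee$ be the coroot lattice. We write $\SR\subseteq\T$ for the sets of simple reflections and of all reflections. The positive root and coroot of $t\in\T$ are $\alpha_t$ and $\alpha_t^\vee$, so that $t(\lambda)=\lambda-\langle\alpha_t,\lambda\rangle\alpha_t^\vee$ for $\lambda\in\h$.

For $J\subseteq\SR$, let $\W^J$ be the set of shortest elements of the cosets $x\W_J$, with the Bruhat order. The \emph{Bruhat graph} $\MG^J$ has vertex set $\W^J$, and an edge $x\to z$ labelled $\alpha_t^\vee$ whenever $x<z$ and $z\in tx\W_J$ with $t\in\T$. Its full subgraph on $\{\leq w\}$ is $\MG_w^J$. We omit $J$ when it is empty. Two facts on the Bruhat order will be used (\cite[Propositions 2.2.7 and 2.5.1]{BB}):
\begin{itemize}
\item if $s\in\SR$, $ws<w$ and $x\leq w$, then $xs\leq w$;
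\item the projection $\W\to\W^J$ preserves the order.
\end{itemize}

The GKM-condition enters only through the following observation.

\begin{lem}\label{cancel}
Let $\beta,\gamma$ be real coroots which are $k$-linearly independent in $Y_k$, and let $M$ be a free $S_k$-module. Then multiplication by $\gamma$ is injective on $M/\beta M$.
\end{lem}
\begin{proof}
Being $\W$-conjugate to a simple coroot, $\beta$ belongs to a basis of $Y$. Hence $S_k/\beta S_k$ is a polynomial ring over $k$, in which no non-zero scalar kills $\gamma$. So $\gamma$ is not a zero divisor. This is clear if $k$ is a domain, and in general it is McCoy's theorem that a zero divisor in a polynomial ring is killed by a non-zero scalar (\cite{McC}).
\end{proof}

\section{Braden-MacPherson sheaves}

As in \cite{La1}, modules over $S_k$ are graded and finitely generated, and maps have degree zero. By Nakayama's lemma, a surjection $M\to N$ is a projective cover exactly when $M$ is graded free and the kernel lies in $\m M$.

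A \emph{sheaf} $\F$ on a moment graph consists of $S_k$-modules $\F^x$ for the vertices, $S_k$-modules $\F^E$ with $l(E)\F^E=0$ for the edges, and maps $\rho_{x,E}:\F^x\to\F^E$ for each end $x$ of $E$. A \emph{section} over $\OO\subseteq\V$ is a family $m\in\prod_{x\in\OO}\F^x$ with $\rho_{x,E}(m_x)=\rho_{z,E}(m_z)$ for all edges $E:x\to z$ inside $\OO$. Sections form a $\Z_k$-module $\Gamma(\OO,\F)$ under componentwise multiplication, and those over $\V$ are called \emph{global}. For a vertex $x$ we have two maps
\[
\F^x\xrightarrow{\ d_x\ }\bigoplus_{E:x\to z}\F^E\xleftarrow{\ u_x\ }\Gamma(\{>x\},\F),
\]
given by $d_x(a)=(\rho_{x,E}(a))_E$ and $u_x(m)=(\rho_{z,E}(m_z))_E$. The image of $u_x$ is denoted by $\F^{\delta x}$.

\begin{defin}
A sheaf $\F$ on a finite moment graph with greatest vertex $w$ is \emph{canonical} if
\begin{itemize}
\item[(B1)] $\F^w\cong S_k$;
\item[(B2)] for each edge $E:x\to z$, the map $\rho_{z,E}$ identifies $\F^E$ with $\F^z/l(E)\F^z$;
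\item[(B3)] for each $x\neq w$, the image of $d_x$ is $\F^{\delta x}$, and $d_x:\F^x\to\F^{\delta x}$ is a projective cover.
\end{itemize}
\end{defin}

These conditions are an algorithm which constructs the sheaf downwards from $w$ (\cite{BM}, \cite[Theorem 6.4]{FW}). The result is unique up to isomorphism, since isomorphisms above $x$ induce one on $\F^{\delta x}$ by (B2), and this lifts to the projective covers. The restriction of a canonical sheaf to a non-empty open set is clearly canonical. We write $\BMP_w$ and $\BMP_w^J$ for the canonical sheaves on $\MG_w$ and $\MG^J_w$. The next lemma is standard.

\begin{lem}\label{sections}
Let $\F$ be canonical, $x$ a vertex and $a\in\F^x$. Then there is a global section $n$ with $n_x=a$. If $d_x(a)=0$, we may choose $n$ to vanish outside $\{\leq x\}$.
\end{lem}
\begin{proof}
By (B3), a section over a non-empty open set extends to any maximal vertex of the complement, and hence to all of $\V$. Again by (B3), $a$ is the value at $x$ of a section over $\{\geq x\}$. If $d_x(a)=0$, use instead the section over $\V\setminus\{<x\}$ which is $a$ at $x$ and zero elsewhere.
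\end{proof}

\section{Pullback along the quotient map}

\subsection{Multiplying by a simple reflection}\label{ss_statement}
Fix $s\in\SR$. If $E$ is the edge of $\MG$ joining $x$ and $tx$, let $Es$ be the edge joining $xs$ and $txs$. It has the same label.

\begin{theor}\label{main}
Let $y,w\in\W$ with $y\leq w$ and $ws<w$, and let $v$ be the shorter of $y$ and $ys$. Assume that
\begin{itemize}
\item[(H)] whenever $v<x<xs\leq w$, the label of $x\to xs$ and the label of any other edge of $\MG_w$ starting at $x$ are $k$-linearly independent.
\end{itemize}
Then there are mutually inverse isomorphisms of $S_k$-modules $\varphi^y:\BMP_w^y\to\BMP_w^{ys}$ and $\varphi^{ys}:\BMP_w^{ys}\to\BMP_w^{y}$, and isomorphisms $\varphi^E:\BMP_w^E\to\BMP_w^{Es}$ for all edges $E$ of $\MG_w$ at $y$, such that
\[
\varphi^E\circ\rho_{y,E}=\rho_{ys,Es}\circ\varphi^y.
\]
\end{theor}

In \cite{La1} it is assumed that $2\in k^\times$ and that $(\MG_{|\I},k)$ is a GKM-pair, where $\I=[v,w]\setminus\{y,ys\}$. The latter assumption is announced in the introduction of that paper and made precise in its Lemma 6.3. It implies (H), because all the edges in (H) lie in $\I$. Thus Theorem \ref{main} contains \cite[Theorem 6.1]{La1}.

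\subsection{The pullback sheaf}
Let $\bar x$ be the shorter of $x$ and $xs$. We call an edge of $\MG$ \emph{vertical} if it joins $x$ and $xs$ for some $x$, and \emph{horizontal} otherwise. If $x=\bar x$, the vertical edge $x\to xs$ has label $\gamma_x:=x(\alpha_s^\vee)$.

\begin{lem}\label{edges}
The projection $x\mapsto\bar x$ induces a bijection $E\mapsto\bar E$ from the horizontal edges of $\MG$ at $x$ to the edges of $\MG^{\{s\}}$ at $\bar x$. It preserves labels and directions, and $\overline{Es}=\bar E$.
\end{lem}
\begin{proof}
Both sets of edges come from the reflections $t$ with $tx\neq xs$, and $t$ gives the label $\alpha_t^\vee$ in both. Distinct $t,t'$ give distinct edges, since $t'x=txs$ is excluded by the parity of lengths. Directions agree because the projection preserves the order. The last claim is clear.
\end{proof}

Put $\U=[v,w]$ and $\bar\U=[v,ws]\cap\W^{\{s\}}$. By the two facts on the Bruhat order, $\U$ is the preimage of $\bar\U$. Let $\F$ be the canonical sheaf on the full subgraph of $\MG^{\{s\}}$ with vertex set $\bar\U$. Its \emph{pullback} $\PP$ is the sheaf on $\MG_{|\U}$ with
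\[
\PP^x=\F^{\bar x},\qquad
\PP^E=\begin{cases}\F^{\bar E}&\text{if $E$ is horizontal,}\\
\F^x/\gamma_x\F^x&\text{if $E:x\to xs$ is vertical.}\end{cases}
\]
The restriction maps are those of $\F$ on horizontal edges, and the quotient maps on vertical ones. A global section $n$ of $\F$ gives a global section $n^*=(n_{\bar x})_{x\in\U}$ of $\PP$.

For $x\in\bar\U$, let $K_x\subseteq\F^x$ be the kernel of the map $d_x$ of $\F$. By Lemma \ref{edges}, the corresponding kernels for $\PP$ are
\begin{equation}\label{kernels}
\ker d_{xs}=K_x,\qquad \ker d_x=K_x\cap\gamma_x\F^x.
\end{equation}

Finally, choose $\omega\in\h$ on which $\alpha_s$ is $1$ and the other simple roots are $0$. Then $z(\omega)-tz(\omega)\in\mathbb Z\alpha_t^\vee$ for all $z\in\W$ and $t\in\T$. So, for each $x\in\bar\U$, the formula $\xi_z=z(\omega)-xs(\omega)$ has values in $Q^\vee$ and defines an element
\begin{equation}\label{xi}
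\xi\in\Z_k\qquad\text{with}\qquad \xi_x=\gamma_x,\quad \xi_{xs}=0.
\end{equation}

\subsection{Proof of the main theorem}\label{ss_proof}

\begin{lem}\label{extend}
Every section of $\PP$ over an open set $\OO\subseteq\U\setminus\{v\}$ extends to a global section.
\end{lem}
\begin{proof}
Number the elements $x_1,\dots,x_r$ of $\bar\U$ by weakly increasing length, and list $\U$ as
\[
x_1,\ x_1s,\ x_2,\ x_2s,\ \dots,\ x_r,\ x_rs.
\]
By Lemma \ref{edges}, all edges point forwards in this list. Let $m\neq0$ be a section over $\OO$, and let $z$ be the last vertex with $m_z\neq0$. It suffices to find a global section $g$ which equals $m_z$ at $z$ and vanishes after $z$: we then replace $m$ by $m-g_{|\OO}$ and repeat.

The edges starting at $z$ end at vertices of $\OO$ where $m$ vanishes, so $d_z(m_z)=0$. Put $x=\bar z$.

If $z=xs$, then $m_z\in K_x$ by \eqref{kernels}. Lemma \ref{sections} gives a global section $n$ of $\F$ with $n_x=m_z$ which vanishes outside $\{\leq x\}$. Take $g=n^*$.

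If $z=x$, then $m_z=\gamma_xa\in K_x$ for some $a\in\F^x$, by \eqref{kernels}. As $x\neq v$, hypothesis (H), (B2) and Lemma \ref{cancel} show that $\gamma_x$ acts injectively on $\F^E$ for every edge $E$ starting at $x$. Hence $a\in K_x$. Lemma \ref{sections} gives $n$ with $n_x=a$ which vanishes outside $\{\leq x\}$. Take $g=\xi\cdot n^*$, with $\xi$ as in \eqref{xi}.
\end{proof}

\begin{prop}\label{pullback}
The sheaf $\PP$ is canonical. Hence $(\BMP_w)_{|\U}\cong\PP$.
\end{prop}
\begin{proof}
Conditions (B1) and (B2) hold by construction. Let $x\in\U\setminus\{w\}$. A global section $g$ satisfies $d_x(g_x)=u_x(g_{|\{>x\}})$. Every element of $\PP^x$ occurs as $g_x$, by Lemma \ref{sections} and pulling back. Every section over $\{>x\}$ occurs as $g_{|\{>x\}}$, by Lemma \ref{extend}. So $d_x$ and $u_x$ have the same image.

The module $\PP^x$ is graded free, so it remains to see that $\ker d_x\subseteq\m\PP^x$. We use \eqref{kernels}. If $x\neq ws$, then $\ker d_x\subseteq K_{\bar x}\subseteq\m\F^{\bar x}$ by (B3) for $\F$. If $x=ws$, then $\ker d_x\subseteq\gamma_x\F^x\subseteq\m\F^x$.
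\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $(\BMP_w)_{|\U}$ with $\PP$. For each edge $E$ at $y$ inside $\U$ we have $\PP^y=\PP^{ys}$, $\PP^E=\PP^{Es}$ and $\rho_{y,E}=\rho_{ys,Es}$, so we let $\varphi^y$, $\varphi^{ys}$ and $\varphi^E$ be the identity maps. Any other edge $E$ of $\MG_w$ at $y$ is horizontal and ends at $y$. Then $Es$ ends at $ys$ by Lemma \ref{edges}, and by (B2) we may take for $\varphi^E$ the reduction of $\varphi^y$ modulo $l(E)=l(Es)$.
\end{proof}

\subsection{The hypothesis on $k$}\label{ss_example}
The theorem is false if (H) is simply dropped, even for a field of odd characteristic. Take $k=\mathbb F_3$ and the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$. Let $s,r$ be the simple reflections and $a,b\in Y_k$ their coroots, and let $w=srs$. Since $\W$ acts on $a$ and $b$ by signs, the edges of $\MG_w$ are
\begin{align*}
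&e\to s,\quad r\to sr,\quad r\to rs,\quad sr\to w,\quad rs\to w&&\text{with label }\pm a,\\
&e\to r,\quad e\to w,\quad s\to sr,\quad s\to rs&&\text{with label }\pm b.
\end{align*}
At $r,sr,rs,w$ the stalks of $\BMP_w$ are $S_k$, and the sections there are the families with entries congruent modulo $a$. So $\BMP_w^{\delta s}\subseteq(S_k/bS_k)^2$ is minimally generated by $(1,1)$ and $(a,0)$. Therefore $\BMP_w^s$ is free on generators of degrees $0$ and $2$, and has dimension $3$ in degree $2$.

By Lemma \ref{sections}, $\BMP_w^{\delta e}$ projects onto $\BMP_w^s/a\BMP_w^s$, which has dimension $2$ in degree $2$. Consider the two sections over $\{>e\}$ which equal $a$ at $r$, resp.\ at $w$, and vanish elsewhere. Their images in $\BMP_w^{\delta e}$ are linearly independent and lie in the kernel of this projection. So $\BMP_w^e$ has dimension at least $4$ in degree $2$, and $\BMP_w^e\not\cong\BMP_w^s$.

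\subsection{Parabolic setting}\label{ss_parab}
For a larger parabolic subgroup, the element \eqref{xi} is replaced by an equivariant Schubert class of the dual flag variety. We need the following result of Kostant and Kumar (\cite[\S4]{KK}, \cite[Chapter XI]{Ku}). For each $u\in\W$ there is a family $(\xi^u_z)_{z\in\W}$ in $\operatorname{Sym}_{\mathbb Z}(Q^\vee)$ such that $\alpha_t^\vee$ divides $\xi^u_z-\xi^u_{tz}$ for all $z\in\W$ and $t\in\T$, and
\[
\xi^u_z=0\ \text{ unless }z\geq u,\qquad \xi^u_u=\prod_{t\in\T,\ tu<u}\alpha_t^\vee.
\]

\begin{theor}\label{parab}
Let $\W_J$ be finite with longest element $w_J$, let $w\in\W^J$, and let $(\MG_{ww_J},k)$ be a GKM-pair. Then $\BMP_{ww_J}$ is the pullback of $\BMP_w^J$. In particular, $\BMP_{ww_J}^{yw_J}\cong(\BMP_w^J)^y$ for all $y\in\W^J$ with $y\leq w$.
\end{theor}
\begin{proof}
Now let $x\mapsto\bar x$ be the projection to $\W^J$, and call an edge vertical if it lies in one coset. The preimage of $\{\leq w\}$ is $\{\leq ww_J\}$. The bijection of Lemma \ref{edges} persists. Indeed, take $\lambda\in\h$ with stabiliser $\W_J$. If $tx\notin x\W_J$, then $x(\lambda)-tx(\lambda)$ is a non-zero multiple of $\alpha_t^\vee$, so the coset $tx\W_J$ determines $t$. Define $\PP$ and $K_x$ as before, with $\F=\BMP_w^J$.

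To prove Lemma \ref{extend}, now for all open sets, list the cosets by weakly increasing length, and likewise the elements within each coset. Let $z$ be the last vertex with $m_z\neq0$, and let $\gamma_1,\dots,\gamma_j$ be the labels of the vertical edges starting at $z$. Then $m_z$ lies in $K_{\bar z}$ and in every $\gamma_i\F^{\bar z}$. By the GKM-condition and repeated use of Lemma \ref{cancel}, $m_z=\gamma_1\cdots\gamma_ja$ with $a\in K_{\bar z}$. Choose $n$ with $n_{\bar z}=a$, vanishing outside $\{\leq\bar z\}$.

Write $z=z_0u$, with $z_0=\bar zw_J$ and $u\in\W_J$. The family $\xi_x=z_0(\xi^u_{z_0^{-1}x})$ belongs to $\Z_k$. Left multiplication by $z_0$ reverses the order from $\W_J$ to $z\W_J$. Hence $\xi_z=\pm\gamma_1\cdots\gamma_j$, and $\xi$ vanishes at the later vertices of $z\W_J$. So $g=\pm\xi\cdot n^*$ is as required.

The proof of Proposition \ref{pullback} now applies. In its last step, a vertex $x\neq ww_J$ with $\bar x=w$ is the start of a vertical edge $E$, so that $\ker d_x\subseteq l(E)\PP^x\subseteq\m\PP^x$.
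\end{proof}

\end{document}
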